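\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\vol}{vol}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\title{Analytic minimum sets of plurisubharmonic functions and log canonical thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For every germ of an analytic set in $\CC^n$ we find the supremum of the H\"older exponents of nonnegative plurisubharmonic functions which vanish on it and satisfy $(dd^cu)^n\geq1$. It equals $2/n$ times the log canonical threshold of the symbolic powers of its ideal. For every smaller exponent the germ is exactly the minimum set of a solution of $(dd^cu)^n=1$. This sharpens a theorem of S.~Dinew and \.Z.~Dinew, in which the codimension stands in place of the threshold. We also describe the case of equality in their theorem. It forces rational singularities, and for complete intersections the converse holds.
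\end{abstract}
\maketitle

\section{Introduction}

Harvey and Wells \cite{HW73} proved that a smooth nonnegative strictly plurisubharmonic function vanishes, locally, only on a subset of a totally real submanifold. This is false for nonsmooth functions with Monge-Amp\`ere density bounded below. The Pogorelov type function $|z'|^{2-2k/n}(1+|z''|^2)$ on $\CC^{n-k}\times\CC^k$ has such a density and vanishes on a complex subspace of dimension $k$ \cite{Bl99,DD16}.

For convex functions the corresponding degeneracy is the basic obstruction to regularity, and the dimension of the minimum set is controlled by the H\"older exponent \cite{Ur88,Caf93,Mo15,DD16}. To state the complex counterpart, call $u$ {\it admissible} if it is plurisubharmonic, $u\geq0$ and $(dd^cu)^n\geq1$. Write $\mathcal C^\beta$ for $\mathcal C^{0,\beta}$ if $0<\beta\leq1$ and for $\mathcal C^{1,\beta-1}$ if $1<\beta<2$.

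\begin{theorem}[Dinew-Dinew \cite{DD16}]\label{old}
If an admissible function of class $\mathcal C^\beta$ vanishes on an analytic set of dimension $k$, then $\beta\leq\frac2n(n-k)$.
\end{theorem}

Collins and Mooney \cite{CM17} obtained a Sobolev version: if an admissible function with $\Delta u\in L^p$ vanishes on such a set and $0<k<n$, then $p<n(n-k)/k$. Recently Deng, Hu, Huang, Liu, Sheng and Zhang \cite{D26} proved the regularity statement suggested by the case $k=1$, namely that $\mathcal C^\beta$ solutions with $\beta>2-2/n$ and positive H\"older density are classical.

The bounds in \cite{DD16,CM17} are proved at a regular point of the set, and they are optimal for linear subspaces. Our aim is to find the optimal exponent for {\it every} analytic set. It depends on the singularities.

Let $A$ be a germ of an analytic set at $x\in\CC^n$, of dimension $k$ with $0<k<n$. Let $\II^{(m)}$ be the sheaf of holomorphic functions vanishing to order at least $m$ at all points of $A$, and let $F_m$ be a tuple of its generators near $x$. Put
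$$c_x(A):=\sup\{c>0:\ |F_m|^{-2c/m}\text{ is integrable near $x$ for some }m\}.$$
This is the log canonical threshold of the sequence of symbolic powers (see \cite{DK01,ELS01,JM12}). One has $0<c_x(A)\leq n-k$. If $A$ is a {\it complete intersection}, meaning that its ideal has $n-k$ generators, then $c_x(A)$ is the usual log canonical threshold of that ideal.

Our main result is the following:

\begin{theorem}\label{main}
Let $A$ be any germ as above.
\begin{enumerate}
\item If an admissible function of class $\mathcal C^\beta$ near $x$ vanishes on $A$, then $\beta\leq\frac2nc_x(A)$.
\item If $0<\beta<\frac2nc_x(A)$, then near $x$ there is a plurisubharmonic $u\in\mathcal C^\beta$ with
$$u\geq0,\qquad (dd^cu)^n=1,\qquad u^{-1}(0)=A.$$
\end{enumerate}
\end{theorem}

The first part contains Theorem \ref{old}. For the cusp $z_1^2=z_2^3$ in $\CC^2$ it lowers the bound from $1$ to $5/6$, and for other curves the bound is arbitrarily small. The second part gives solutions which are singular along an arbitrary analytic germ. For earlier singular solutions, obtained from explicit formulas, see \cite{Bl99,He12,WW26}.

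Next we determine when the exponent of Theorem \ref{old} is reached.

\begin{theorem}\label{critical}
Let $A$ have pure dimension $k$, and let $q=n-k$.
\begin{enumerate}
\item An admissible function of class $\mathcal C^{2q/n}$ vanishing on $A$ exists near $x$ if and only if, for some $m$ and some neighborhood $U$ of $x$,
\begin{equation}\label{V}
\vol\{z\in U:\ |F_m(z)|<r^m\}=O(r^{2q})\quad\text{as }r\to0.
\end{equation}
In this case $A$ is normal and has rational singularities, and the function can be chosen with $(dd^cu)^n=1$ and $u^{-1}(0)=A$.
\item If $A$ is a complete intersection, then an admissible function of class $\mathcal C^{2c_x(A)/n}$ vanishing on $A$ exists near $x$ if and only if $A$ has rational singularities. In this case $c_x(A)=q$.
\end{enumerate}
\end{theorem}

Here smooth points count as rational singularities. We also decide whether the exponent $2c_x(A)/n$ is attained whenever the algebra $\bigoplus_m\II^{(m)}$ is finitely generated (Remark \ref{rest}). For the remaining germs we leave this one exponent open.

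The bound of Collins and Mooney improves as well, as soon as $c_x(A)<n-k$:

\begin{corollary}\label{sobolev}
Let $A$ have pure dimension $k$. If an admissible function with $\Delta u\in L^p$ near $x$ vanishes on $A$, then
$$p\leq\frac{n(n-k)}{n-c_x(A)}.$$
\end{corollary}

As in Mooney's argument for convex functions \cite{Mo15}, the upper bound comes from showing that a sublevel set is too large. The set $\{u<Cr^\beta\}$ contains the tube of radius $r$ around $A$. Since it is pseudoconvex, it must contain much more near the singular points. This is made precise by the Schwarz lemma of Section 3. The solutions are constructed in Section 4, and Theorem \ref{critical} is proved in Section 5. In Section 6 we prove Corollary \ref{sobolev} and extend Theorem \ref{old} to sets with no analytic structure.

\section{Preliminaries}

We fix the notation and state the known results that we use. Neighborhoods of $x$ are shrunk without further mention, $\lesssim$ denotes inequality up to a constant factor, and $d_A$ is the distance to $A$. If $u\geq0$ is of class $\mathcal C^\beta$ and vanishes on $A$, then
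\begin{equation}\label{growth}
u\leq Md_A^\beta
\end{equation}
near $x$ for some $M$, since for $\beta>1$ the gradient vanishes on $A$. We fix a holomorphic germ $\delta$ which vanishes at $x$ and on $\Sing A$, but on no irreducible component of $A$.

\medskip
{\bf The Monge-Amp\`ere operator.} We normalize it so that $(dd^c|z|^2)^n$ is the Lebesgue measure, and we identify measures with their densities. We use the comparison principle and the solution of the Dirichlet problem in a ball \cite{BT76,BT82}. For bounded plurisubharmonic $u,v$ and continuous $f,g\geq0$, the mixed inequality \cite{Di09} gives
\begin{equation}\label{mixed}
(dd^cu)^n\geq f^n,\quad(dd^cv)^n\geq g^n\quad\Longrightarrow\quad(dd^c(u+v))^n\geq(f+g)^n.
\end{equation}
It also implies that $(dd^cu)^n\geq1$ is preserved by mollification.

If $v\geq0$ is plurisubharmonic in the polydisc $\{|\zeta_j|<R_j\}$ and $r_j<R_j$, the formula for the relative capacity of concentric polydiscs gives
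\begin{equation}\label{cap}
\int_{\{|\zeta_j|\leq r_j\ \forall j\}}(dd^cv)^n\leq\frac{C_n(\sup v)^n}{\prod_j\log(R_j/r_j)}.
\end{equation}

\medskip
{\bf Extension and division.} Let $B'\Subset B$ be balls. Cartan's Theorem B and the open mapping theorem have the following standard consequences (see \cite{GR65}).
\begin{itemize}
\item[(E)] A bounded holomorphic function $f$ on $A\cap B$ has a holomorphic extension to $B$ which is bounded on $B'$ by $C\sup|f|$.
\item[(D)] Fix $Q_1,\dots,Q_l\in\OO(B)^N$. If a bounded $Q\in\OO(B)^N$ is a section of the sheaf they generate, then $Q=\sum f_jQ_j$ with $f_j\in\OO(B)$ and $\sup_{B'}|f_j|\leq C\sup_B|Q|$.
\end{itemize}
We need a special case of Skoda's division theorem \cite{Sk72}. If $H\subset\CC^n$ is a bounded pseudoconvex open set and $p\notin\overline H$, there is $h=(h_1,\dots,h_n)\in\OO(H)^n$ with
\begin{equation}\label{skoda}
\sum_j(z_j-p_j)h_j=1,\qquad\int_H\frac{|h|^2}{|z-p|^{4n-4}}\leq2\int_H\frac1{|z-p|^{4n-2}}.
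\end{equation}
We also need the Ohsawa-Takegoshi-Manivel theorem \cite{De00}. Suppose that $A$ has codimension $q$ and that its ideal is generated on $B$ by $g=(g_1,\dots,g_q)$, with $|g|\leq1/e$. Let $\psi$ be plurisubharmonic. If the right hand side below is finite, there is $f\in\OO(B)$ with $f|_A=1$ and
\begin{equation}\label{OT}
\int_B\frac{|f|^2e^{-\psi}}{|g|^{2q}\log^2|g|}\leq C\int_{A_{reg}\cap B}\frac{e^{-\psi}}{|dg_1\wedge\dots\wedge dg_q|^2}.
\end{equation}

\medskip
{\bf Symbolic powers.} Let $\II=\II^{(1)}$ and $R=\OO[w_1,\dots,w_n]/(w)^m$, a free $\OO$-module of finite rank. The substitution $\tau Q(z,w)=Q(z+w,w)$ is a ring automorphism of $R$. Both $\tau$ and $\tau^{-1}$ are differential operators with constant coefficients. The ideal $\mathcal M=\tau^{-1}(\II R)$ is generated by the elements $g(z-w)$, where $g$ runs through generators of $\II$. Hence it is a coherent $\OO$-module. For $f\in\OO$ we have $\tau f=\sum_{|\alpha|<m}\pa^\alpha f\,w^\alpha/\alpha!$, so
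\begin{equation}\label{symb}
\II^{(m)}=\OO\cap\mathcal M.
\end{equation}
In particular $\II^{(m)}$ is coherent. It equals $\II^m$ off $\Sing A$. For a complete intersection it equals $\II^m$ everywhere, because the powers of $\II$ are then unmixed.

\medskip
{\bf Resolutions.} Fix $m$ and a small ball $U$ around $x$. Let $\sigma:X\to U$ be the blow-up of $\II^{(m)}$. Off $\Sing A$ it is the blow-up of a submanifold. By Hironaka's theorem there is a composition $\mu:Y\to X$ of blow-ups with centers over $\Sing A$ such that $Y$ is smooth and, for $\pi=\sigma\circ\mu$,
$$\pi^{-1}(A)=\bigcup_iE_i,\qquad\pi^{-1}(\Sing A)=\bigcup_{i\in S}E_i$$
are simple normal crossing divisors. We work near the compact fiber $\pi^{-1}(x)$, so every $E_i$ meets it. In local coordinates with $E_i=\{w_i=0\}$,
$$|F_m\circ\pi|^{1/m}\asymp\prod|w_i|^{b_i},\qquad|\Jac\pi|\asymp\prod|w_i|^{a_i-1},$$
where $a_i$ and $mb_i$ are positive integers. Put $D=\sum b_iE_i$. The sheaf $\OO(-mD)$ is generated by $F_m\circ\pi$. Since $\pi$ is a composition of blow-ups, $-D-\sum_{i\in S}e_iE_i$ is $\pi$-ample for some rational $e_i\geq0$.

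We call the $E_i$ with $i\notin S$ the {\it main divisors}. They correspond to the components of $A$. For them $b_i=1$ and $a_i$ is the codimension of the component. They are pairwise disjoint: an intersection would lie over $\Sing A$, so a set of codimension two would be contained in three of the $E_i$.

Integration on $Y$ shows that $|F_m|^{-2c/m}$ is integrable near $x$ exactly when $c$ is less than
$$c_m:=\min_i a_i/b_i.$$
Thus $c_x(A)=\sup_mc_m\in(0,n-k]$. Also $c_{ml}\geq c_m$, since $(\II^{(m)})^l\subset\II^{(ml)}$. The following condition on $\beta$ and $m$ will appear repeatedly:
\begin{equation}\label{star}
n\beta b_i\leq2a_i\ \text{ for all }i,\quad\text{with strict inequality for }i\in S.
\end{equation}

\medskip
{\bf Vanishing and finite generation.} The next two theorems are needed only in Section 5. Let $f:Z\to V$ be a projective surjective morphism from a complex manifold onto an analytic variety.
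\begin{itemize}
\item[(KV)] If a $\mathbb Q$-divisor $L$ is $f$-nef and $f$-big, and its fractional part has simple normal crossing support, then $R^jf_*\OO(K_Z+\lceil L\rceil)=0$ for $j>0$ \cite{Na87}.
\item[(FG)] If a $\mathbb Q$-divisor $\Gamma$ has simple normal crossing support and coefficients in $[0,1)$, then $\bigoplus_lf_*\OO(\lfloor l(K_Z+\Gamma)\rfloor)$ is a locally finitely generated $\OO_V$-algebra. This analytic version of \cite{BCHM10} is proved in \cite[Theorem 1.3]{DHP} and \cite{Fu22}.
\end{itemize}
Recall that $A$ has {\it rational singularities} if it is normal and $R^j\rho_*\OO_{\tilde A}=0$ for $j>0$, where $\rho:\tilde A\to A$ is a resolution. In that case holomorphic $k$-forms on $A_{reg}$ extend holomorphically to $\tilde A$.

\section{A Schwarz lemma and the upper bound}

We first extend jets along $A$ with a bound that does not depend on the domain of the original function.

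\begin{lemma}\label{jets}
Fix $m$ and small balls $B'\Subset B$ centered at $x$. There is $C$ with the following property. If $h$ is holomorphic in some neighborhood of $A\cap B$, and $|\pa^\alpha h|\leq1$ on $A\cap B$ for $|\alpha|<m$, then there is $\tilde h\in\OO(B')$ such that $|\tilde h|\leq C$ and $\tilde h-h\in\II^{(m)}$ along $A\cap B'$.
\end{lemma}
\begin{proof}
By (E), the functions $\pa^\alpha h|_A$ have extensions $h_\alpha$ which are uniformly bounded on a slightly smaller ball. By Cauchy's estimates,
$$Q:=\tau^{-1}\Big(\sum_{|\alpha|<m}h_\alpha w^\alpha/\alpha!\Big)$$
is uniformly bounded on a slightly smaller ball still. At points of $A$ we have $Q-h\in\mathcal M$, and off $A$ we have $\mathcal M=R$. So $Q$ is a section of the sheaf $\OO+\mathcal M$, which is generated by $1$ and finitely many fixed sections of $\mathcal M$. By (D), $Q=\tilde h+Q'$ on $B'$, where $\tilde h$ is a uniformly bounded holomorphic function and $Q'$ is a section of $\mathcal M$. Then $\tilde h-h\in\OO\cap\mathcal M$ along $A$, and (\ref{symb}) applies.
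\end{proof}

The next proposition is the main step. When $\log u$ is plurisubharmonic, bounds of this kind belong to the theory of multiplier ideals and Green functions (compare \cite{ELS01,RS05}). Here we can use only the pseudoconvexity of the sublevel sets.

\begin{proposition}\label{schwarz}
Let $u$ be plurisubharmonic near $x$ and satisfy (\ref{growth}). Then for every $m$ there is $C$ such that, near $x$,
$$u\leq C|F_m|^{\beta/(m+2n)}.$$
\end{proposition}
\begin{proof}
Fix small balls $B''\Subset B'\Subset B\Subset B_0$ centered at $x$. Let $p\in B''$ be close to $x$, with $u(p)>0$, and define $r$ by $u(p)=M(3r)^\beta$. Then $r\leq d_A(p)/3$ is small. The constants below do not depend on $p$.

The function $u_r(z)=\max_{|y|\leq r}u(z+y)$ is plurisubharmonic, so
$$H:=\{z\in B_0:\ u_r(z)<u(p)\}$$
is a pseudoconvex open set. It does not meet the closed ball of radius $r$ around $p$. By (\ref{growth}) it contains the ball of radius $r$ around each point of $A\cap B$.

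Take $h$ as in (\ref{skoda}). Then $\int_H|h|^2\lesssim r^{2-2n}$, and Cauchy's estimates give
$$|\pa^\alpha h_j|\lesssim r^{1-2n-|\alpha|}\leq r^{-m-2n}\quad\text{on }A\cap B,\qquad|\alpha|<m.$$
Lemma \ref{jets} yields $\tilde h_j\in\OO(B')$ with $|\tilde h_j|\lesssim r^{-m-2n}$ and $\tilde h_j-h_j\in\II^{(m)}$ along $A$. Hence
$$G:=1-\sum_j(z_j-p_j)\tilde h_j$$
is a section of $\II^{(m)}$ over $B'$, and $|G|\lesssim r^{-m-2n}$. Dividing $G$ by $F_m$ as in (D), we obtain
$$1=G(p)\lesssim r^{-m-2n}|F_m(p)|.$$
Since $u(p)=M(3r)^\beta$, this is the claim.
\end{proof}

We can now prove the first part of Theorem \ref{main}, under a weaker hypothesis.

\begin{theorem}\label{upper}
If an admissible function satisfies (\ref{growth}) near $x$, then $\beta\leq\frac2nc_x(A)$.
\end{theorem}
\begin{proof}
Fix $m$, put $\beta_m=\beta m/(m+2n)$, and choose $i$ with $a_i/b_i=c_m$. Take a point of $E_i$ which is close to $\pi^{-1}(x)$ and lies on no other $E_j$. Choose a small coordinate neighborhood $\{|w_j|<2\}$ of it in which $E_i=\{w_1=0\}$. By Proposition \ref{schwarz},
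$$0\leq u\circ\pi\lesssim|w_1|^{\beta_mb_i},\qquad(dd^c(u\circ\pi))^n\geq|\Jac\pi|^2\gtrsim|w_1|^{2a_i-2}.$$
Apply (\ref{cap}) to the polydisc with radii $(r,1,\dots,1)$ inside its double. This gives $r^{2a_i}\lesssim r^{n\beta_mb_i}$ as $r\to0$. Therefore $n\beta_m\leq2c_m\leq2c_x(A)$. Let $m\to\infty$.
\end{proof}

\section{Solutions with a prescribed minimum set}

If $\beta<\frac2nc_x(A)$, then $n\beta<2c_m$ for some $m$, and (\ref{star}) holds. So the second part of Theorem \ref{main} follows from the next result.

\begin{theorem}\label{exist}
If (\ref{star}) holds for some $m$ and some $\beta>0$, then near $x$ there is a plurisubharmonic $u\in\mathcal C^\beta$ with $u\geq0$, $(dd^cu)^n=1$ and $u^{-1}(0)=A$.
\end{theorem}
\begin{proof}
Note that (\ref{star}) forces $\beta<2$.

{\it Step 1: a subsolution.} We imitate the usual construction of K\"ahler metrics with cone singularities. Put $\varphi=\frac1m\log|F_m\circ\pi|$. For $i\in S$ let $\lambda_i\leq0$ be the logarithm of the norm of the canonical section of $\OO(E_i)$ in a smooth metric. After shrinking $U$, the $\pi$-ample divisor $-D-\sum e_iE_i$ has a metric of positive curvature. Thus there are a smooth bounded function $\theta$ and a K\"ahler form $\omega$ on $Y$ such that
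$$\chi:=\varphi+\sum_{i\in S}e_i\lambda_i+\theta$$
satisfies $dd^c\chi=\omega$ off $\pi^{-1}(A)$. For small $\ep>0$ put
$$\psi=(\beta-\ep)\varphi+\ep\chi,\qquad\psi_i=\psi+\ep^2\lambda_i,\qquad v=e^{\beta\varphi}+e^\psi+\sum_{i\in S}e^{\psi_i}.$$
Off $\pi^{-1}(A)$ we have $dd^c\varphi\geq0$, and $dd^c\psi$ and $dd^c\psi_i$ are at least $\ep\omega/2$. Moreover $e^{\beta\varphi}\leq v\lesssim e^{\beta\varphi}$. So $v$ descends to $U\setminus A$ and extends by zero to a continuous plurisubharmonic function on $U$. It vanishes exactly on $A$, and $v\lesssim|F_m|^{\beta/m}\lesssim d_A^\beta$.

Using $dd^ce^f=e^f(dd^cf+df\wedge d^cf)$ and $\ep^2\lambda_i=\psi_i-\psi$, we get on $Y\setminus\pi^{-1}(A)$
$$dd^cv\gtrsim\exp\Big(\beta\varphi+\sum_{i\in S}(\ep e_i+\ep^2)\lambda_i\Big)\Big(\omega+d\varphi\wedge d^c\varphi+\sum_{i\in S}d\lambda_i\wedge d^c\lambda_i\Big).$$
In local coordinates, $2\pa\lambda_i=dw_i/w_i$ and $2\pa\varphi=\sum b_i\,dw_i/w_i$ up to smooth forms. At most one main divisor passes through any point. Hence the last factor dominates a positive multiple of $\omega+\sum\sqrt{-1}\,dw_i\wedge d\bar w_i/|w_i|^2$, where the sum is over {\it all} divisors through the point. It follows that
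$$(dd^cv)^n\gtrsim\prod_{i\notin S}|w_i|^{n\beta b_i-2}\prod_{i\in S}|w_i|^{n\beta b_i+n(\ep e_i+\ep^2)-2}.$$
By (\ref{star}) this is $\gtrsim|\Jac\pi|^2$ if $\ep$ is small. Since $\pi$ is proper, a constant multiple of $v$ is admissible near $x$. We denote it again by $v$.

{\it Step 2: a solution.} After a translation and a rescaling, $x=0$ and $v$ is admissible near the closed unit ball $\overline B$, with $v\leq\phi:=Md_A^\beta$. Let $u\in\mathcal C(\overline B)$ be the plurisubharmonic solution of
$$(dd^cu)^n=1\ \text{ in }B,\qquad u=\phi\ \text{ on }\pa B.$$
By comparison $u\geq v$. As $A$ has no isolated points, the maximum principle on $A\cap B$ gives $u\leq0$ there. So $u\geq0$ and $u^{-1}(0)=A$ in $B$.

{\it Step 3: regularity.} We use the method of Bedford and Taylor \cite{BT76}. For small $\xi\in\CC^n$ there are automorphisms $T_\xi$ of $B$, depending smoothly on $\xi$, such that uniformly on $\overline B$
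$$T_\xi(z)=z-h+O(|\xi|^2),\qquad|\Jac T_\xi(z)|^{2/n}=1+\ell(\xi,z)+O(|\xi|^2).$$
Here $h=\xi-\langle z,\xi\rangle z$, and $\ell$ is real linear in $\xi$. Note that $|h|\geq(1-|z|^2)|\xi|$.

Let $\gamma=\min(\beta,1)$. For large $C$ the function $u\circ T_\xi+C|\xi|(|z|^2-1)-C|\xi|^\gamma$ has density at least $1$ by (\ref{mixed}), and is at most $\phi$ on $\pa B$. By comparison $u\circ T_\xi-u\lesssim|\xi|^\gamma$. The map $\xi\mapsto T_\xi(z)$ is invertible near $\xi=0$, locally uniformly in $z\in B$. Hence $u$ is locally of class $\mathcal C^{0,\gamma}$. This finishes the proof for $\beta\leq1$.

Let $1<\beta<2$. The inequality $|y+h|^\beta+|y-h|^\beta\leq2|y|^\beta+2|h|^\beta$ and the Lipschitz continuity of $\phi$ give $\phi\circ T_\xi+\phi\circ T_{-\xi}-2\phi\lesssim|\xi|^\beta$. By (\ref{mixed}) and comparison,
$$\tfrac12(u\circ T_\xi+u\circ T_{-\xi})+C|\xi|^2(|z|^2-1)-C|\xi|^\beta\leq u.$$
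Since $u$ is locally Lipschitz, we conclude that locally uniformly in $B$
$$u(z+h)+u(z-h)-2u(z)\lesssim|h|^\beta.$$
By averaging over spheres and Jensen's formula, the mass of $\Delta u$ on balls of radius $r$ is $O(r^{2n-2+\beta})$. Write $u$ locally as the Newtonian potential of this measure plus a harmonic function. Summing over dyadic annuli, the gradients of the potential at two points at distance $r$ differ by at most a constant times
$$\sum_{j\leq0}(2^jr)^{\beta-1}+r\sum_{j>0}(2^jr)^{\beta-2}\lesssim r^{\beta-1}.$$
Thus $u$ is locally of class $\mathcal C^{1,\beta-1}$.
\end{proof}

\section{The critical exponent}

Proposition \ref{schwarz} loses a little in the exponent. Under finite generation we can remove this loss and even gain a logarithm.

\begin{proposition}\label{strict}
Suppose that $\II^{(ml)}=(\II^{(m)})^l$ for all $l$ on a neighborhood of $x$. If an admissible function satisfies (\ref{growth}), then (\ref{star}) holds.
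\end{proposition}
\begin{proof}
For the main divisors this follows from Theorem \ref{upper}. Let $i\in S$, and choose a point $\tilde y\in E_i$ and coordinates $w$ as in the proof of that theorem. Let $y=\mu(\tilde y)\in X$, and let $s$ be a component of $F_m\circ\sigma$ with $|s|\asymp|F_m\circ\sigma|$ near $y$.

Put $J=\II^{(m)}$. If $\delta f\in J^l$, then $f$ vanishes to order $ml$ on a dense subset of $A$, so $f\in J^l$. Hence $\delta$ is not a zero divisor in $\bigoplus J^l/J^{l+1}$. The analytic Proj of this algebra is the divisor $\{s=0\}$, so $\{s=\delta\circ\sigma=0\}$ has codimension two in $X$. We can therefore complete these two functions to a finite branched covering
$$\Psi=(s,\delta\circ\sigma,\dots):W\to\Pi=\{|\zeta_j|<2\eta\}\subset\CC^n,$$
where $W$ is a small neighborhood of $y$ and $\Psi(y)=0$. Off the branch locus and $\{\zeta_1=0\}$ define
$$\tilde u(\zeta)=\sum_{\Psi(y')=\zeta}u(\sigma(y')).$$
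This function is bounded and plurisubharmonic, so it extends plurisubharmonically to $\Pi$. The Monge-Amp\`ere measure of a sum dominates the sum of the measures. Thus for compact $K\subset\Pi$
\begin{equation}\label{push}
\int_K(dd^c\tilde u)^n\geq\vol\sigma(\Psi^{-1}(K)).
\end{equation}

The set $\{|\delta|\geq\eta\}$ stays away from $\Sing A$, so $d_A^m\lesssim|F_m|$ there. By (\ref{growth}),
$$\tilde u\lesssim|\zeta_1|^{\beta/m}$$
when $|\zeta_2|>\eta$. By the maximum principle in $\zeta_2$ the same bound holds on all of $\Pi$.

For a fixed small $\eta'$ and all small $r$, the map $\Psi\circ\mu$ sends $N_r=\{|w_1|\leq r,\ |w_j|\leq\eta'\ (j\geq2)\}$ into
$$K_r=\{|\zeta_1|\leq Cr^{mb_i},\ |\zeta_2|\leq Cr,\ |\zeta_j|\leq\eta\ (j\geq3)\},$$
because $\delta\circ\pi$ vanishes on $E_i$. Apply (\ref{push}), and then (\ref{cap}) with outer radii $(2Cr^{mb_i},2\eta,\dots,2\eta)$:
$$r^{2a_i}\lesssim\vol\pi(N_r)\leq\int_{K_r}(dd^c\tilde u)^n\lesssim\frac{r^{n\beta b_i}}{\log(1/r)}.$$
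Letting $r\to0$ gives $n\beta b_i<2a_i$.
\end{proof}

In the situation of Theorem \ref{critical}(1), finite generation is automatic. The argument is the standard one for divisors of log discrepancy less than one (compare \cite{BCHM10,Blu21}).

\begin{lemma}\label{fg}
If $A$ has pure codimension $q$ and $c_x(A)>q-1$, then the hypothesis on the symbolic powers in Proposition \ref{strict} holds for some $m$.
\end{lemma}
\begin{proof}
Choose $m>q$ with $c_m>q-1$, and a rational $t\in(q-1,c_m)$. By Bertini's theorem, a general linear combination of the components of $F_m\circ\pi$ has divisor $mD+Z$, where $Z+\sum E_i$ is reduced with simple normal crossings. The divisor
$$\Gamma=\frac tmZ+\sum_{i\in S}(tb_i-a_i+1)_+E_i$$
has coefficients in $[0,1)$. Since $K_Y\sim\sum(a_i-1)E_i$ and $Z\sim-mD$,
$$K_Y+\Gamma\sim_{\mathbb Q}\sum_{i\in S}(a_i-1-tb_i)_+E_i-(t-q+1)\sum_{i\notin S}E_i.$$
The first sum is effective and lies over a set of codimension at least two. So, for $l$ running through the multiples of a suitable integer, the sheaves $\pi_*\OO(l(K_Y+\Gamma))$ and $\II^{(l(t-q+1))}$ form isomorphic algebras. By (FG) these are finitely generated near $x$. A suitable Veronese subalgebra is then generated in degree one, which is the assertion.
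\end{proof}

\begin{proof}[Proof of Theorem \ref{critical}]
For $\beta=2q/n$, condition (\ref{star}) reads
\begin{equation}\label{plt}
qb_i<a_i\quad\text{for all }i\in S.
\end{equation}
If it holds for some $m$, Theorem \ref{exist} provides the required solution. Conversely, if an admissible $\mathcal C^{2q/n}$ function vanishes on $A$, then $c_x(A)=q$ by Theorem \ref{upper}. Lemma \ref{fg} and Proposition \ref{strict} then give (\ref{plt}) for some $m$. It remains to interpret (\ref{plt}). We use the usual arguments for log canonical centers (compare \cite{Ka98}).

{\it Step 1: (\ref{plt}) implies (\ref{V}).} In a small chart of $Y$ put $\Lambda=\prod_{i\in S}|w_i|^{b_i}$. If the chart meets a main divisor $\{w_1=0\}$, then $|w_1|\lesssim r/\Lambda$ on $\{|F_m\circ\pi|<r^m\}$, and we integrate $|w_1|^{2q-2}$ first. Otherwise $1\lesssim(r/\Lambda)^{2q}$ on this set. In both cases the chart contributes to the volume at most a constant times
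$$r^{2q}\int\prod_{i\in S}|w_i|^{2a_i-2-2qb_i},$$
and the integral is finite.

{\it Step 2: (\ref{V}) implies (\ref{plt}).} By (\ref{V}), $|F_m|^{-2c/m}$ is integrable for $c<q$, so $qb_i\leq a_i$ for all $i$. Let $E$ be the sum of the $E_i$ with $qb_i=a_i$. It includes the main divisors. We have
$$K_Y+\lceil-qD\rceil\sim\sum(a_i-1-\lfloor qb_i\rfloor)E_i=P-E,$$
where $P\geq0$ lies over $\Sing A$ and has no common component with $E$. By (KV), the map $\OO_U=\pi_*\OO(P)\to\pi_*\OO_E(P)$ is onto. It factors through the inclusions $\OO_A\subset\pi_*\OO_E\subset\pi_*\OO_E(P)$, so
\begin{equation}\label{conn}
\OO_A=\pi_*\OO_E=\pi_*\OO_E(P).
\end{equation}
In particular $E\cap\pi^{-1}(x)$ is connected. If (\ref{plt}) fails, then $E$ has at least two components, so two of them, say $E_1$ and $E_2$, meet over $x$. A chart at a nearby general point of $E_1\cap E_2$ contributes to the volume at least a constant times
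$$\int_{\{C|w_1|^{2a_1}|w_2|^{2a_2}<r^{2q}\}}|w_1|^{2a_1-2}|w_2|^{2a_2-2}\gtrsim r^{2q}\log(1/r).$$
This contradicts (\ref{V}).

{\it Step 3: the singularities are rational.} Under (\ref{plt}), $E$ is the disjoint union of the main divisors, so it is smooth. Then (\ref{conn}) shows that $A$ is normal. The class $-qD|_E$ is nef over $A$. It is also big over $A$, as it restricts to $\OO(q)$ on the general fiber $\mathbb P^{q-1}$. Since $P|_E\sim K_E+\lceil-qD\rceil|_E$, (KV) and (\ref{conn}) give $R\pi_*\OO_E(P)=\OO_A$. Hence $\OO_A\to R\pi_*\OO_E$ has a left inverse.

We conclude by the argument of Kov\'acs \cite{Ko00}. After replacing $E$ by a smooth modification, the map $E\to A$ factors through a projective resolution $\rho:\tilde A\to A$. So $\OO_A$ is a direct summand of $R\rho_*\OO_{\tilde A}$. By duality \cite{RRV71} and (KV), the dual of the latter complex is $\rho_*\OO(K_{\tilde A})[k]$. A torsion free sheaf of rank one is indecomposable, so the complementary summand is zero. This proves (1).

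{\it Step 4: complete intersections.} Here $\II^{(l)}=\II^l$ and $c_x(A)=c_1$, so we take $m=1$ and $F_1=g=(g_1,\dots,g_q)$. If the exponent $2c_1/n$ is attained, Proposition \ref{strict} gives $c_1<a_i/b_i$ for all $i\in S$. So $c_1$ is computed by a main divisor. Thus $c_1=q$, and (1) applies.

The converse is a form of inversion of adjunction (see \cite{EM04} for the algebraic case). Suppose that $A$ has rational singularities. The residue of $dz_1\wedge\dots\wedge dz_n/(g_1\cdots g_q)$ is a holomorphic $k$-form on $A_{reg}$, whose norm is a constant times $|dg_1\wedge\dots\wedge dg_q|^{-1}$. It extends to a resolution. Therefore the right hand side of (\ref{OT}) is finite for $\psi=2\ep\log|\delta|$, if $\ep$ and $B$ are small. Pull the left hand side back to a general point of $E_i=\{w_1=0\}$, $i\in S$. Since $f\circ\pi=1$ and $\delta\circ\pi=0$ on $E_i$, the function
$$|w_1|^{2a_i-2-2qb_i-2\ep}(\log|w_1|)^{-2}$$
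is locally integrable. Hence $a_i\geq qb_i+\ep$, which gives (\ref{plt}).
\end{proof}

\begin{remark}\label{rest}
Let $A$ be any germ for which $\bigoplus_m\II^{(m)}$ is finitely generated near $x$, and choose $m$ as in Proposition \ref{strict}. By that proposition and Theorem \ref{exist}, an admissible $\mathcal C^\beta$ function vanishing on $A$ exists if and only if (\ref{star}) holds. This covers every $\beta$.
\end{remark}

\begin{example}
Let $A=\{z_1^{l_1}+\dots+z_n^{l_n}=0\}$ and $\kappa=\sum1/l_j$. It is classical that the log canonical threshold at $0$ is $\min(1,\kappa)$, and that the singularity is rational exactly when $\kappa>1$. So the possible exponents are $0<\beta\leq2/n$ if $\kappa>1$, and $0<\beta<2\kappa/n$ if $\kappa\leq1$.
\end{example}

The next example shows that ordinary powers would give a wrong answer.

\begin{example}
Let $A$ be the union of the coordinate axes in $\CC^3$. Its ideal $(z_1z_2,z_2z_3,z_3z_1)$ has log canonical threshold $3/2$. But $z_1z_2z_3\in\II^{(2)}$, so $c_0(A)=2$. Since $A$ is not normal, the possible exponents are exactly $0<\beta<4/3$.
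\end{example}

\section{Sobolev regularity and sets without analytic structure}

\begin{proof}[Proof of Corollary \ref{sobolev}]
Put $q=n-k$. We may assume $q<p<\infty$. By Theorem \ref{upper} it suffices to prove (\ref{growth}) with $\beta=2-2q/p$.

Near a regular point choose coordinates $(z',z'')\in\CC^q\times\CC^k$ with $A=\{z'=0\}$. All coefficients of $dd^cu$ are in $L^p$, by positivity. So $v(z')=\int_{|z''|<\eta}u(z',z'')$ is nonnegative and subharmonic, with $v(0)=0$ and $\Delta v\in L^p$. By Jensen's formula and H\"older's inequality, its mean over $\{|z'|=r\}$ is a constant times
$$\int_0^rs^{1-2q}\int_{|z'|<s}\Delta v\,ds\lesssim r^\beta.$$
The sub-mean value inequality on $B(z',|z'|)\times B(z'',\eta/2)$ now gives $u(z',z'')\lesssim|z'|^\beta$ for $|z''|<\eta/2$.

To reach the singular points, complete $\delta$ to a finite map $\Psi=(\delta,\Psi_2,\dots,\Psi_k)$ from a neighborhood of $x$ in $A$ onto a polydisc $\{|\zeta_j|<2\eta\}$, with $\Psi(x)=0$. The set $L=\Psi^{-1}\{|\zeta_1|=\eta,\ |\zeta_j|\leq\eta\}$ is compact in $A_{reg}$. For $y\in A$ near $x$ and small $h$, apply the maximum principle to $u(\cdot+h)$ on the curve $\{\Psi_j=\Psi_j(y),\ j\geq2\}$. It gives $u(y+h)\leq\max_Lu(\cdot+h)\lesssim|h|^\beta$.
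\end{proof}

Finally we observe that Theorem \ref{old} does not need analyticity. A nonempty closed subset $Z$ of a domain is a {\it local maximum set of order $k-1$} (see \cite{Sl86}) if no smooth function whose Levi form has at least $n-k+1$ positive eigenvalues attains a local maximum on $Z$. Analytic sets of pure dimension $k$ are examples, but there are local maximum sets containing no analytic disc \cite{We82}. For $k=1$, Hessian bounds like those in the proof below are used in \cite{D26}.

\begin{proposition}
Let $0<k<n$, and let $u\in\mathcal C^\beta$ be admissible with $\beta>2-2k/n$. Then $u^{-1}(0)$ contains no local maximum set of order $k-1$.
\end{proposition}
\begin{proof}
Suppose that $Z$ is such a set, and fix a small closed ball $\overline B(x,r)$ with $x\in Z$. Let $u_t$ be the mollification of $u$ at scale $t$. On this ball $\det((u_t)_{i\bar j})\geq1$, and all eigenvalues are $O(t^{\beta-2})$. So the $k$-th smallest eigenvalue is $\gtrsim t^{(2-\beta)(n-k)/k}$. On $Z\cap\overline B(x,r)$ we have $0\leq u_t\leq Ct^\beta$. Hence the maximum of $u_t-2Cr^{-2}t^\beta|z-x|^2$ over this set is attained inside the ball. Since $\beta>(2-\beta)(n-k)/k$, this function has at least $n-k+1$ positive Levi eigenvalues for small $t$, a contradiction.
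\end{proof}

\begin{thebibliography}{BCHM10}
\bibitem[BT76]{BT76} E. Bedford, B. A. Taylor: The Dirichlet problem for a complex Monge-Amp\`ere equation. Invent. Math. {\bf37} (1976), 1-44.
\bibitem[BT82]{BT82} E. Bedford, B. A. Taylor: A new capacity for plurisubharmonic functions. Acta Math. {\bf149} (1982), 1-40.
\bibitem[BCHM10]{BCHM10} C. Birkar, P. Cascini, C. Hacon, J. McKernan: Existence of minimal models for varieties of log general type. J. Amer. Math. Soc. {\bf23} (2010), 405-468.
\bibitem[Bl99]{Bl99} Z. B\l ocki: On the regularity of the complex Monge-Amp\`ere operator. Contemp. Math. {\bf222} (1999), 181-189.
\bibitem[Blu21]{Blu21} H. Blum: On divisors computing MLD's and LCT's. Bull. Korean Math. Soc. {\bf58} (2021), 113-132.
\bibitem[Caf93]{Caf93} L. A. Caffarelli: A note on the degeneracy of convex solutions to Monge Amp\`ere equation. Comm. Partial Differential Equations {\bf18} (1993), 1213-1217.
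\bibitem[CM17]{CM17} T. C. Collins, C. Mooney: Dimension of the minimum set for the real and complex Monge-Amp\`ere equations in critical Sobolev spaces. Anal. PDE {\bf10} (2017), 2031-2041.
\bibitem[DHP22]{DHP} O. Das, C. Hacon, M. P\u aun: On the 4-dimensional minimal model program for K\"ahler varieties. arXiv:2205.12205.
\bibitem[De00]{De00} J.-P. Demailly: On the Ohsawa-Takegoshi-Manivel $L^2$ extension theorem. Progr. Math. {\bf188} (2000), 47-82.
\bibitem[DK01]{DK01} J.-P. Demailly, J. Koll\'ar: Semi-continuity of complex singularity exponents and K\"ahler-Einstein metrics on Fano orbifolds. Ann. Sci. \'Ecole Norm. Sup. {\bf34} (2001), 525-556.
\bibitem[D+26]{D26} J. Deng, J. Hu, L. Huang, J. Liu, L. Sheng, X. Zhang: An optimal interior $C^{2,\beta}$ estimate for the complex Monge-Amp\`ere equation. arXiv:2611.41865.
\bibitem[Di09]{Di09} S. Dinew: An inequality for mixed Monge-Amp\`ere measures. Math. Z. {\bf262} (2009), 1-15.
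\bibitem[DD16]{DD16} S. Dinew, \.Z. Dinew: The minimum sets and free boundaries of strictly plurisubharmonic functions. arXiv:1604.02826.
\bibitem[ELS01]{ELS01} L. Ein, R. Lazarsfeld, K. Smith: Uniform bounds and symbolic powers on smooth varieties. Invent. Math. {\bf144} (2001), 241-252.
\bibitem[EM04]{EM04} L. Ein, M. Musta\c t\u a: Inversion of adjunction for local complete intersection varieties. Amer. J. Math. {\bf126} (2004), 1355-1365.
\bibitem[Fu22]{Fu22} O. Fujino: Minimal model program for projective morphisms between complex analytic spaces. arXiv:2201.11315.
\bibitem[GR65]{GR65} R. Gunning, H. Rossi: Analytic Functions of Several Complex Variables. Prentice-Hall, 1965.
\bibitem[HW73]{HW73} F. R. Harvey, R. O. Wells Jr.: Zero sets of non-negative strictly plurisubharmonic functions. Math. Ann. {\bf201} (1973), 165-170.
\bibitem[He12]{He12} W. He: On the regularity of the complex Monge-Amp\`ere equations. Proc. Amer. Math. Soc. {\bf140} (2012), 1719-1727.
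\bibitem[JM12]{JM12} M. Jonsson, M. Musta\c t\u a: Valuations and asymptotic invariants for sequences of ideals. Ann. Inst. Fourier {\bf62} (2012), 2145-2209.
\bibitem[Ka98]{Ka98} Y. Kawamata: Subadjunction of log canonical divisors, II. Amer. J. Math. {\bf120} (1998), 893-899.
\bibitem[Ko00]{Ko00} S. Kov\'acs: A characterization of rational singularities. Duke Math. J. {\bf102} (2000), 187-191.
\bibitem[Mo15]{Mo15} C. Mooney: Partial regularity for singular solutions to the Monge-Amp\`ere equation. Comm. Pure Appl. Math. {\bf68} (2015), 1066-1084.
\bibitem[Na87]{Na87} N. Nakayama: The lower semi-continuity of the plurigenera of complex varieties. Adv. Stud. Pure Math. {\bf10} (1987), 551-590.
\bibitem[RRV71]{RRV71} J.-P. Ramis, G. Ruget, J.-L. Verdier: Dualit\'e relative en g\'eom\'etrie analytique complexe. Invent. Math. {\bf13} (1971), 261-283.
\bibitem[RS05]{RS05} A. Rashkovskii, R. Sigurdsson: Green functions with singularities along complex spaces. Internat. J. Math. {\bf16} (2005), 333-355.
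\bibitem[Sk72]{Sk72} H. Skoda: Application des techniques $L^2$ \`a la th\'eorie des id\'eaux d'une alg\`ebre de fonctions holomorphes avec poids. Ann. Sci. \'Ecole Norm. Sup. {\bf5} (1972), 545-579.
\bibitem[Sl86]{Sl86} Z. S\l odkowski: Local maximum property and $q$-plurisubharmonic functions in uniform algebras. J. Math. Anal. Appl. {\bf115} (1986), 105-130.
\bibitem[Ur88]{Ur88} J. Urbas: Regularity of generalized solutions of Monge-Amp\`ere equations. Math. Z. {\bf197} (1988), 365-393.
\bibitem[WW26]{WW26} J. Wang, W. Wang: Singular solutions to the complex Monge-Amp\`ere equation II. arXiv:2610.28606.
\bibitem[We82]{We82} J. Wermer: Polynomially convex hulls and analyticity. Ark. Mat. {\bf20} (1982), 129-135.
\end{thebibliography}
\end{document}
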